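\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title{System Algebras of Translation-Invariant Fermion and Spin Rings\\
with Finite-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


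\begin{abstract}
We determine the Lie algebra generated by the translation-invariant
Hamiltonians of any given range on a ring of $L\geq5$ sites, for interacting
fermions and for spins of any dimension. Nearest-neighbor terms already
generate independent special unitary groups on all symmetry sectors. The
remaining relative phases are classified by Farey intervals. We obtain closed
formulas for the smallest ranges that give exact and approximate full
controllability. For prime $L$, exact controllability needs interactions on
$(L+3)/2$ consecutive sites, whereas four sites suffice to approximate every
translation-invariant evolution.
\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in optical lattices are most easily driven by fields that act in the
same way on every site \cite{BDZ08}. The available Hamiltonians are then
translation-invariant and of short range. Which other translation-invariant
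Hamiltonians can they simulate? The answer is encoded in the \emph{system
algebra}, the Lie algebra generated by the available Hamiltonians
\cite{JS72,ZS11}.

Kraus, Wolf, and Cirac \cite{KWC07} answered this question in large part for
quadratic Hamiltonians. For spins, they found obstructions by taking traces
against powers of the translation, and they left the full characterization open.
Zimbor\'as, Zeier, Keyl, and Schulte-Herbr\"uggen \cite[Sec.~VII]{ZZKS14}
determined the algebra $\ft$ of \emph{all} translation-invariant Hamiltonians
on a ring of $L$ spins or fermionic modes. For the subalgebra $\ft_M$ generated
by interactions on $M$ consecutive sites, they proved upper bounds for qubits
when $M$ or $M-1$ divides $L$, and they showed $\ft_2\neq\ft_5$ for fermions.
They identified the finite-range algebras themselves only for $L\leq6$, by
computer algebra.

Later work separates such problems into a semisimple and a central part
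\cite{ZZSB15,LPM24}. Generators that reach everything except relative phases
between symmetry sectors are called \emph{semi-universal}. This property and
the missing phases have been analyzed for on-site symmetries
\cite{Marvian22,Marvian24,HLM24} and for permutation symmetry
\cite{AD18,KLC24}. These results do not cover the cyclic group. The
classification of Ref.~\cite{WKKB24} concerns Pauli terms that are controlled
separately on each bond, and the uniformly driven Ising ring of
Ref.~\cite{DI24} is quasifree. Recent universality results for global control
use boundaries, superlattices, or control particles \cite{Hu25,Calliari26}.
Moreover, globally controlled systems can have symmetries beyond the geometric
ones \cite{GMGZ26}, so that even irreducibility on the momentum sectors needs a
proof. To our knowledge, the bounds of Refs.~\cite{KWC07,ZZKS14} have remained
the best general results on $\ft_M$.

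Here we determine $\ft_M$ for every $L\geq5$ and every $M\geq2$.
Section~\ref{sec:setting} fixes the notation. In Sec.~\ref{sec:nn} we prove
that \emph{nearest-neighbor} Hamiltonians are semi-universal
(Theorem~\ref{thm:semi}). Section~\ref{sec:range} gives the system algebra for
\emph{arbitrary range}, together with a necessary and sufficient test for
membership (Theorem~\ref{thm:algebra}). In Sec.~\ref{sec:full} we find the
smallest range for \emph{exact} full controllability (Theorem~\ref{thm:exact})
and for \emph{approximate} full controllability (Theorem~\ref{thm:dense}). The
two can differ widely, because the generated group need not be closed. The
results are collected in Sec.~\ref{sec:conclusion}. Three proofs that are
specific to fermions are given in the Appendices. None of the proofs relies on
computer calculations.

\section{Translation-Invariant Rings\label{sec:setting}}

We treat spins and fermions side by side. Throughout, the ring has $L\geq5$
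sites, and site indices are read modulo $L$.

\subsection{Symmetries and Sectors}

A \emph{spin ring} has the Hilbert space $(\CC^q)^{\otimes L}$ with $q\geq2$.
Its basis vectors $\ket{x}$ are labeled by words $x=x_1\cdots x_L$ in the
letters $0,\ldots,q-1$. The translation acts as
$T\ket{x}=\ket{x_Lx_1\cdots x_{L-1}}$. By a \emph{symmetry} we mean one of the
operators $T^k$ with $k\in\Z_L$.

A \emph{fermionic ring} has one mode per site. Its Fock space has the basis
$\ket{x}=(f_1^\dagger)^{x_1}\cdots(f_L^\dagger)^{x_L}\Omega$, where $x$ is a
binary word and $\Omega$ is the vacuum. The translation is fixed by
$Tf_jT^\dagger=f_{j+1}$ and $T\Omega=\Omega$, so it shifts words up to a sign.
Physical operators are \emph{even}, i.e., they commute with the parity
$P\ket{x}=(-1)^{x_1+\cdots+x_L}\ket{x}$. Here the symmetries are the operators
$T^k$ and $T^kP$.

The joint eigenspaces $\HH_\lambda$ of the symmetries are the \emph{sectors},
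and $P_\lambda$ denotes the projection onto $\HH_\lambda$. A word is
\emph{primitive} if its $L$ cyclic shifts are distinct. For a primitive word,
$P_\lambda\ket{x}\neq0$ in every sector (of the parity of $x$, in the fermionic
case). There are $L$ sectors for spins and $2L$ for fermions; their dimensions
are computed in Ref.~\cite{ZZKS14}.

\subsection{System Algebras}

Let $\ft$ consist of all skew-hermitian $iH$ that commute with the symmetries
and satisfy $\tr H=0$, and for fermions also $\tr(PH)=0$. Its semisimple part
is
\begin{equation}
\fs:=\bigoplus_\lambda\su(\HH_\lambda),
\end{equation}
and its center has dimension $L-1$ for spins and $2L-2$ for fermions
\cite{ZZKS14}.

For $2\leq M\leq L-1$, the \emph{generators of range $M$} are
\begin{equation}\label{eq:gen}
iH=i\sum_{j=0}^{L-1}T^j(h\otimes\id)T^{-j},
\end{equation}
where $h$ is a traceless hermitian operator on the sites $1,\ldots,M$. For
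fermions, $h$ is required to be even. These elements generate the system
algebra $\ft_M\subseteq\ft$. The range $M=L$ adds nothing, since
Theorem~\ref{thm:exact} will give $\ft_{L-1}=\ft$. Finite products of
evolutions under the generators form the connected group $\bG_M$ with Lie
algebra $\ft_M$ \cite{JS72}. It is a subgroup of the compact group
$\bG:=\exp(\ft)$.

\section{Nearest-Neighbor Hamiltonians\label{sec:nn}}

For fermions, $\ft_2$ has only six independent generators: the chemical
potential, two hopping terms, two pairing terms, and the density-density
interaction. We show that they control all sectors fully and independently, and
that the same holds for spins.

\begin{theorem}\label{thm:semi}
For every spin ring and every fermionic ring with $L\geq5$ sites,
$\fs\subseteq\ft_2$.
\end{theorem}

The statement fails for four qubits and for four fermionic modes
\cite[Tables~I and II]{ZZKS14}, so the bound on $L$ cannot be lowered. The
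proof has two steps. We first grow a block of ones until it almost closes
around the ring, which produces operators of rank one. We then prove that a
vector in their range generates the whole sector, by induction on the longest
run of zeros.

\subsection{Rules and Rank-One Operators}

Let $\fg$ be the complex span of $\ft_2$. It is closed under adjoints and
contains $\sum_jT^j(h\otimes\id)T^{-j}$ for every traceless (even) two-site
operator $h$. If $X\in\fg$ and $Z\in\fg+\CC\id$ is hermitian, then the
components of $X$ in the eigenspaces of $\ad_Z$ belong to $\fg$, because they
are obtained by applying polynomials in $\ad_Z$.

For a subspace $W$, let $\fsl(W)$ denote the traceless operators on $W$,
extended by zero on $W^\perp$. The next lemma is a variant of a familiar
extension argument (cf.\ \cite{HLM24}).

\begin{lemma}\label{lem:grow}
Let $u,u',v\in\HH_\lambda$ be nonzero and pairwise orthogonal, and assume that
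$\ketbra{u}{v}$ and $\ketbra{u'}{v}$ lie in $\fg$. Then $\fsl(W)\subseteq\fg$
for a $\fg$-invariant subspace $W\subseteq\HH_\lambda$ that contains $u$, $u'$,
and $v$.
\end{lemma}

\begin{proof}
The two operators and their adjoints generate $\fsl(W_0)$, where $W_0$ is the
span of the three vectors. Choose $W$ maximal with
$W_0\subseteq W\subseteq\HH_\lambda$ and $\fsl(W)\subseteq\fg$. Any unit vector
$w_1\in W$ extends to an orthonormal triple $w_1,w_2,w_3\in W$. With
$e_{ij}:=\ketbra{w_i}{w_j}$, we have for $X\in\fg$ that
\begin{equation*}
[[X,e_{12}],e_{23}]=Xe_{13}-e_{12}Xe_{23}-e_{23}Xe_{12}.
\end{equation*}
Modulo $\fsl(W)$ this equals $\ketbra{w}{w_3}$, where $w$ is the component of
$Xw_1$ orthogonal to $W$. If $w\neq0$, this operator, its adjoint, and
$\fsl(W)$ generate $\fsl(W+\CC w)$, contrary to maximality. Hence $W$ is
invariant.
\end{proof}

For words $w,w'$ of the same length $n\leq L$ (and of the same parity for
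fermions), define the \emph{rule}
\begin{equation}
(w\to w'):=\sum_{j=0}^{L-1}T^j\big(\ketbra{w'}{w}\otimes\id\big)T^{-j}.
\end{equation}
Each term replaces one occurrence of $w$ by $w'$, up to a sign for fermions.
Occurrences are always understood cyclically, and $0^n$ denotes a run of $n$
zeros. For $n=L$, we have
\begin{equation}\label{eq:rankone}
P_\lambda\,(w\to w')=L\,P_\lambda\ketbra{w'}{w}P_\lambda .
\end{equation}

The operators $D:=(11\to11)$ and $D_0:=(00\to00)$ lie in $\fg+\CC\id$. We
decompose the hopping rule $R:=(10\to01)$ according to the changes of $D$ and
$D_0$. The components that lower both or raise both by one are
\begin{equation}
R_-=(1100\to1010),\quad R_+=(0101\to0011).
\end{equation}
The component $R_0$ that preserves both acts on binary words as
$(0100\to0010)+(1101\to1011)$. All three components lie in $\fg$.

\begin{lemma}\label{lem:blocks}
The rule $A_n:=(0^{n+2}\to01^n0)$ lies in $\fg$ for $1\leq n\leq L-3$, where
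$n$ is assumed to be even for fermions.
\end{lemma}

\begin{proof}
For spins, $A_1$ is the component of $(0\to1)$ that lowers $D_0$ by two, and
$E:=(100\to110)$ is the component of $(10\to11)$ that lowers $D_0$ by one.
Consider the term of $A_n$ that fills the sites $1,\ldots,n$ and the term of
$E$ that fills the site $j$. They commute unless $0\leq j\leq n+1$. In that
case their product vanishes if $E$ acts first. If $E$ acts second, the product
is nonzero only for $j=n+1$. Therefore $[E,A_n]=A_{n+1}$ for $n\leq L-4$.

For fermions, let $C_m$ be the component of
$C:=\sum_jf_j^\dagger f_{j+1}^\dagger$ that raises $D$ by $m$. Then $C_1=A_2$
and $C_2=(1000\to1110)+(0001\to0111)$. As before, the only products that
contribute to $[C_2,A_n]$ are those in which $C_2$ acts second and extends the
block at one of its two ends. No signs occur, since a pair of creation
operators commutes with every creation operator. Thus $[C_2,A_n]=2A_{n+2}$ for
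$n\leq L-5$.
\end{proof}

\begin{lemma}\label{lem:seed}
Let $\HH_\lambda$ be a sector of a spin ring, or an odd-parity sector of a
fermionic ring with odd $L$. Then $\fsl(W)\subseteq\fg$ for a $\fg$-invariant
subspace $W\subseteq\HH_\lambda$ that contains $P_\lambda\ket{0^{L-1}1}$.
\end{lemma}

\begin{proof}
The words $v:=0^{L-3}010$, $u:=1^{L-3}100$, and $u':=1^{L-3}010$ are primitive,
and none is a shift of another. Summing over the letter $c$ on the one
unconstrained site, we write
\begin{equation*}
A_{L-3}=\sum_c\,(0^{L-3}0c0\to1^{L-3}0c0).
\end{equation*}
No input word contains $1100$. The only output word that contains $1010$ is
$u'$, and it does so exactly once because $L\geq5$. Hence
\begin{equation*}
Y:=[R_-^\dagger,A_{L-3}]=(v\to u)\in\fg.
\end{equation*}
Now $R_0\ket{u}=0$ and $R_0^\dagger\ket{v}=T^{-1}\ket{v}$, so that
$[R_0,T^mY]=-T^{m+1}Y$. Thus $\fg$ contains every $T^mY$, and therefore
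$P_\lambda Y$. It also contains $[R_-,P_\lambda Y]=P_\lambda(v\to u')$. By
Eq.~\eqref{eq:rankone}, Lemma~\ref{lem:grow} applies to the projections of
$\ket{u}$, $\ket{u'}$, and $\ket{v}$.
\end{proof}

\subsection{Spin Rings}

\begin{lemma}\label{lem:cyclicspin}
If a subspace $V\subseteq(\CC^q)^{\otimes L}$ is invariant under $\fg$ and $T$
and contains $\ket{0^{L-1}1}$, then $V$ is the whole space.
\end{lemma}

\begin{proof}
Call a word $x$ \emph{good} if $\ket{x}\in V$. Shifts of good words are good.
The rules $(1\to c)$ show that all words containing $0^{L-1}$ are good. Let
$0\leq r\leq L-2$, and assume that all words containing $0^{r+1}$ are good.
Consider $x=0^rcc'z$ with letters $c\neq0$ and $c'$. We apply the rule
$(01\to cc')\in\fg$ to the good word $0^{r+1}1z$. Exactly one occurrence of
$01$ overlaps the first $r+1$ sites, and it yields $x$. All other terms keep
the run $0^{r+1}$ and are good. Hence $x$ is good, and the claim follows by
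descending induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi} for spins]
Let $V_\lambda$ be the smallest $\fg$-invariant subspace that contains
$P_\lambda\ket{0^{L-1}1}$. Lemma~\ref{lem:cyclicspin} applies to
$\oplus_\lambda V_\lambda$ and gives $V_\lambda=\HH_\lambda$. Thus
$W=\HH_\lambda$ in Lemma~\ref{lem:seed}. Taking skew-hermitian elements yields
$\su(\HH_\lambda)\subseteq\ft_2$.
\end{proof}

\subsection{Fermionic Rings}

The superselection rule removes most of the rules used in
Lemma~\ref{lem:cyclicspin}, and for even $L$ it also removes $A_{L-3}$. The
following replacements are proved in Appendices~\ref{app:seed} and
\ref{app:cyclic}. We define the \emph{initial word} $x_\ast$ as $0^{L-1}1$ for
odd parity and as $0^{L-2}11$ for even parity.

\begin{lemma}\label{lem:seedeven}
Let $\HH_\lambda$ be a sector of a fermionic ring with even $L$. If $L=6$ and
the parity is even, assume that $T^3=\id$ on $\HH_\lambda$. Then
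$\fsl(W)\subseteq\fg$ for a $\fg$-invariant subspace $W\subseteq\HH_\lambda$
that contains $P_\lambda\ket{x_\ast}$.
\end{lemma}

\begin{lemma}\label{lem:cyclicferm}
Fix a parity, which is assumed to be odd if $L$ is odd. If a subspace $V$ is
invariant under $\fg$ and $T$ and contains $\ket{x_\ast}$, then it contains all
vectors of this parity.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:semi} for fermions]
As for spins, Lemma~\ref{lem:cyclicferm} gives $\fsl(\HH_\lambda)\subseteq\fg$
for every sector covered by Lemma~\ref{lem:seed} or \ref{lem:seedeven}. Let $K$
be a unitary with $Kf_jK^\dagger=f_j^\dagger$ for all $j$. Conjugation by $K$
preserves $\fg$. Moreover,
\begin{equation*}
KPK^\dagger=(-1)^LP,\qquad KTK^\dagger=(-1)^{L-1}T.
\end{equation*}
Indeed, the two sides of each equation induce the same automorphism and agree
on $\ket{1^L}$. For odd $L$, the operator $K$ therefore maps the odd-parity
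sectors onto the even-parity ones. For $L=6$, it preserves the parity and
reverses the sign of $T^3$. This covers the remaining sectors.
\end{proof}

Relative phases between sectors act trivially on a state that commutes with the
symmetries. The obstructions of Refs.~\cite{KWC07,ZZKS14} therefore place no
restriction on the preparation of such states:

\begin{corollary}
Two translation-invariant (and, for fermions, even) density operators are
connected by an element of $\bG_2$ if and only if they have the same spectrum,
including multiplicities, in each sector.\qed
\end{corollary}

\section{System Algebras for Arbitrary Range\label{sec:range}}

By Theorem~\ref{thm:semi}, a longer range can only add central elements.
Following Refs.~\cite{KWC07,ZZKS14}, we detect them by the function
\begin{equation}
\phi_H(S):=\tr(SH)
\end{equation}
on the set of symmetries $S$. An operator on $M$ sites sees $T^k$ only through
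the way in which repeated shifts by $k$ return to these sites. We describe the
returns first, and then show that they account for \emph{all} linear relations
among the values of $\phi_H$.

\subsection{Returns to a Window}

For $k\in\Z_L$ and $1\leq i\leq M$, let $\tau_k(i)$ be the least $\tau\geq1$
such that $i+\tau k$ lies in the window $\{1,\ldots,M\}$ modulo $L$. Let
$\pi_k(i)$ be the site that is reached. Put $g:=\gcd(k,L)$. If $g\geq M$, then
$\pi_k$ is the identity and $\tau_k=L/g$. If $g<M$, we define
\begin{equation}\label{eq:fareydata}
L':=\frac{L}{g},\quad n:=\Big\lfloor\frac{M-1}{g}\Big\rfloor,\quad
j:=\Big(\frac{k}{g}\Big)^{-1}\bmod L'.
\end{equation}
The fractions with denominator at most $n$ cut $[0,1]$ into open intervals, the
\emph{Farey intervals} of order $n$. As $n<L'$, the point $j/L'$ lies in one of
them.

An \emph{$M$-label} is a quadruple $(a,b,s,t)$ of positive integers with
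\begin{equation}\label{eq:label}
a,b<M\leq a+b,\quad\gcd(s,t)=1,\quad sb+ta=L.
\end{equation}
The next lemma is a finite form of the three-gap theorem \cite{Sos58,Slater67}.
We include a proof for the version that we need.

\begin{lemma}\label{lem:gap}
(a) The congruences $sk\equiv a$ and $tk\equiv-b$ modulo $L$ define a bijection
between the $k\in\Z_L$ with $g<M$ and the $M$-labels, and $g=\gcd(a,b)$.\\
(b) For such $k$,
\begin{equation}\label{eq:return}
(\pi_k(i),\tau_k(i))=
\begin{cases}
(i{+}a,\,s) & \text{if } i\leq M{-}a,\\
(i{+}a{-}b,\,s{+}t) & \text{if } M{-}a<i\leq b,\\
(i{-}b,\,t) & \text{if } b<i.
\end{cases}
\end{equation}
(c) Two values of $k$ have the same pair $(a,b)$ if and only if they have the
same $g$ and their points $j/L'$ lie in the same Farey interval of order $n$.
\end{lemma}

\begin{proof}
Given a label, choose integers with $\mu s+\nu t=1$. Then $k=\mu a-\nu b$ is
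the unique solution of the congruences, and $\gcd(k,L)=\gcd(a,b)$.

The pairs $(\tau,m)\in\Z^2$ with $m\equiv\tau k$ form a lattice of index $L$.
By Eq.~\eqref{eq:label}, $(s,a)$ and $(t,-b)$ are a basis of this lattice. A
return of the site $i$ is a vector $(\tau,m)=\alpha(s,a)+\beta(t,-b)$ with
$\tau>0$ and $1\leq i+m\leq M$. Opposite signs of $\alpha$ and $\beta$ would
give $|m|\geq a+b\geq M$, so $\alpha,\beta\geq0$. A return with $\beta=0$
requires $i\leq M-a$, and one with $\alpha=0$ requires $i>b$. In the three
cases of Eq.~\eqref{eq:return}, the earliest return is thus given by
$(\alpha,\beta)=(1,0)$, $(1,1)$, and $(0,1)$. This proves (b). It also shows
that $k$ has at most one label, which can be read off at $i=1$ and $i=M$.

Now let $g<M$, and let $(u/a',v/b')$ be the Farey interval that contains
$j/L'$. Consecutive Farey fractions satisfy $va'-ub'=1$ and $a',b'\leq n<a'+b'$
\cite[Ch.~III]{HW}. Put $s:=a'j-uL'$ and $t:=vL'-b'j$. These integers are
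positive and satisfy $sb'+ta'=L'$ and $sv+tu=j$, so they are coprime. Hence
$(ga',gb',s,t)$ is a label, and it satisfies the congruences for $k$. This
completes (a). Part (c) follows because $va'-ub'=1$ and $0\leq u<a'$ determine
the interval from $(a',b')$.
\end{proof}

\subsection{The System Algebra}

We sort the symmetries into \emph{classes}, which depend on $M$. Let $k$ have
the label $(a,b,s,t)$.
\begin{itemize}
\item For spins, the \emph{type} of $T^k$ is $(a,b)$.
\item For fermions, set $\theta:=-1$ for $T^k$ and $\theta:=1$ for $T^kP$. The
\emph{type} of the symmetry is $(a,b,\theta^s,\theta^t)$.
\end{itemize}
The symmetries of one type form a class. For fermions with $M\mid L$ there is
one \emph{extra class}, which consists of the symmetries with $g=M$ and
$\theta^{L/M}=1$. All other symmetries with $g\geq M$ belong to no class. Let
$z_M$ be the number of classes. For spins, this is the number of pairs $(a,b)$
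for which Eq.~\eqref{eq:label} has a solution; it does not depend on $q$.

\begin{theorem}\label{thm:algebra}
Consider a spin ring or a fermionic ring with $L\geq5$, and let
$2\leq M\leq L-1$. An element $iH\in\ft$ belongs to $\ft_M$ if and only if
$\phi_H$ is constant on each class and vanishes on the symmetries that belong
to no class. In particular,
\begin{equation}
\ft_M\cong\bigoplus_\lambda\su(\HH_\lambda)\oplus\uu(1)^{\oplus z_M}.
\end{equation}
\end{theorem}

For the proof, let $\psi_S(h):=\tr[S(h\otimes\id)]$. We regard $\psi_S$ as a
linear functional on the (even) operators $h$ on the sites $1,\ldots,M$.

\begin{lemma}\label{lem:indep}
(a) Symmetries in the same class have the same functional $\psi_S$. If $S$
belongs to no class, then $\psi_S$ is a multiple of the trace.\\
(b) The trace and the functionals of the $z_M$ classes are linearly
independent.
\end{lemma}

\begin{proof}
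We treat spins here and fermions in Appendix~\ref{app:indep}. Tracing a
permutation of tensor factors over one site deletes this site from its cycle,
and it gives a factor $q$ if the site is fixed. Hence
\begin{equation*}
\psi_{T^k}(h)=q^{\max(g-M,0)}\tr(\Pi_kh),
\end{equation*}
where $\Pi_k$ permutes the $M$ factors according to $\pi_k$. Part (a) follows
from Lemma~\ref{lem:gap}.

For (b), apply these operators to the binary word whose ones are at the sites
$1$ and $M$. The type $(a,b)$ moves the ones to $a+1$ and $M-b$. As $M-b<a+1$,
the image determines $(a,b)$. The identity has the same image only as the type
$(M-1,M-1)$. A linear relation could thus involve only the identity and the
swap of the sites $1$ and $M$, and these two are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Commutators of elements of $\ft$ lie in $\fs$. By Theorem~\ref{thm:semi},
$\ft_M$ is therefore the sum of $\fs$ and the space of generators. An operator
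$H$ commuting with the symmetries lies in the complex span of $\fs$ if and only
if $\phi_H=0$. It thus lies in the complex span of $\ft_M$ if and only if there
is a traceless (even) $h$ with $\phi_H(S)=L\,\psi_S(h)$ for all $S$. By
Lemma~\ref{lem:indep}, the functions obtained in this way are exactly those
named in the theorem, and they form a space of dimension $z_M$. Restricting to
skew-hermitian elements completes the proof.
\end{proof}

\subsection{Examples and Discussion}

\begin{corollary}\label{cor:nn}
For every $L\geq5$, we have $\ft_2\cong\fs\oplus\uu(1)$ for spins and
$\ft_2\cong\fs\oplus\uu(1)^{\oplus3}$ for fermions. In both cases,
$\ft_2\neq\ft_3$.
\end{corollary}

\begin{proof}
For $M=2$, the labels are $(1,1,s,L-s)$ with $\gcd(s,L)=1$. This gives one
class for spins. For fermions with odd $L$, the sign pairs are $(+,+)$,
$(+,-)$, and $(-,+)$. For even $L$, they are $(+,+)$ and $(-,-)$, and the extra
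class is present. For $M=3$, the labels $(1,2,1,L-2)$ and $(2,1,L-2,1)$ already
give two classes for spins and four for fermions.
\end{proof}

For spins, Eq.~\eqref{eq:label} gives $(z_2,z_3,z_4)=(1,2,4)$ for $L=5$ and
$(z_2,\ldots,z_5)=(1,3,4,5)$ for $L=6$. These values, and $z_2=3$ for fermions,
agree with the computed tables of Ref.~\cite{ZZKS14}.

The membership test is particularly simple for nearest-neighbor spin
interactions. The trace $\tr(T^kH)$ has to vanish if $\gcd(k,L)>1$, and it has
to take a common value for all other $k$. For qubits and $0<n<L$, the trace of
$T^k\mathrm{Z}_j\mathrm{Z}_{j+n}$ is $2^g$ if $g\mid n$ and zero otherwise.
Hence
\begin{equation}
i\sum_j\mathrm{Z}_j\mathrm{Z}_{j+n}\in\ft_2\iff\gcd(n,L)=1.
\end{equation}
In contrast, $i\sum_j\mathrm{X}_j\mathrm{Y}_{j+1}\mathrm{Z}_{j+2}$ never lies
in $\ft_2$, because its traces against $T$ and $T^{-1}$ are nonzero and
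opposite. This is an example of bounded range of the kind asked for in the
conclusion of Ref.~\cite{ZZKS14}. It uses only a necessary condition that is
already proved there.

\section{Conditions for Full Controllability\label{sec:full}}

We now ask how large $M$ has to be in order to reach all of $\bG$, either
exactly or to arbitrary accuracy. Both answers are the same for spins and
fermions, and both depend on the prime factors of $L$. For example, on seven
sites the range four misses some central directions of $\ft$. It nevertheless
generates a dense subgroup, because the available phases wind irrationally
around the center of $\bG$. Further values are listed in
Table~\ref{tab:ranges}.

\begin{table}[b]
\caption{\label{tab:ranges}Smallest range $M$ for full controllability,
evaluated from Theorems~\ref{thm:exact} and \ref{thm:dense}.}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrrrr}
$L$ & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 14 & 49 & 101\\
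\hline
exact & 4 & 5 & 5 & 5 & 7 & 7 & 7 & 9 & 29 & 52\\
approximate & 4 & 5 & 4 & 5 & 7 & 7 & 4 & 8 & 22 & 4
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Exact Controllability}

\begin{theorem}\label{thm:exact}
Let $L\geq5$, and let $p$ be the smallest odd prime factor of $L$, with
$1/p:=0$ if $L$ is a power of two. For spins and for fermions, $\ft_M=\ft$
holds if and only if
\begin{equation}\label{eq:exact}
M>\frac{L}{2}\Big(1+\frac{1}{p}\Big).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:algebra}, $\ft_M=\ft$ means that every symmetry with
$k\neq0$ forms a class by itself. For spins this amounts to two conditions:
(i) $g<M$ for all $k\neq0$, and (ii) no two labels share the pair $(a,b)$. The
same conditions apply to fermions. Indeed, if $g\geq M$, then $T^k$ belongs to
no class or to the class of $T^kP$. If $g<M$, then $T^kP$ has the sign pair
$(+,+)$, while $T^k$ does not because $\gcd(s,t)=1$.

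Assume Eq.~\eqref{eq:exact}. Then (i) holds as $M>L/2$. Suppose that two labels
share $(a,b)=(ga',gb')$. Their values of $t$ differ by a nonzero multiple of
$b'$, so one of them has $t>b'$. It follows that
\begin{equation*}
L'=sb'+ta'\geq a'+b'+a'b'\geq2(a'+b')-1.
\end{equation*}
For even $L'$, this gives $M\leq a+b\leq L/2$. For odd $L'$, we have $L'\geq p$
and obtain $M\leq\frac{L}{2}(1+1/p)$. Both conclusions contradict
Eq.~\eqref{eq:exact}.

Since $\ft_M$ grows with $M$, it remains to exclude $M=\frac{L}{2}(1+1/p)$. If
$L$ is a power of two, then $k=L/2$ violates (i). Otherwise put $g:=L/p$. The
pair $(a,b)=(g,g\frac{p-1}{2})$ occurs with $(s,t)=(1,\frac{p+1}{2})$ and with
$(s,t)=(2,1)$, which violates (ii).
\end{proof}

\subsection{Approximate Controllability}

A linear relation among the sector phases constrains the closure of $\bG_M$
only if it has integer coefficients. This leads to a criterion in terms of
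Dirichlet characters.

\begin{lemma}\label{lem:dense}
The group $\bG_M$ is dense in $\bG$ if and only if the following holds for
every divisor $L'>1$ of $L$. The number $n=\lfloor(M-1)L'/L\rfloor$ is
positive, and for each Dirichlet character $\chi$ modulo $L'$ there is a Farey
interval $I$ of order $n$ with
\begin{equation}\label{eq:charsum}
\sum_{j:\;j/L'\in I}\chi(j)\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Both groups contain $\exp(\fs)$, so it suffices to compare their images under
the map that takes the determinant in each sector. A closed subgroup of a torus
is determined by the characters that are trivial on it. Hence $\bG_M$ is dense
if and only if every operator $N=\sum_\lambda n_\lambda P_\lambda$ with
rational $n_\lambda$ that is orthogonal to $\ft_M$ is also orthogonal to $\ft$.
Write $N=\sum_S\nu(S)S$. By Theorem~\ref{thm:algebra}, $N$ is orthogonal to
$\ft_M$ if and only if $\nu$ sums to zero over each class. It is orthogonal to
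$\ft$ if and only if $\nu$ vanishes on all symmetries with $k\neq0$.

Let a unit $u\in\Z_L^\times$ act on the symmetries by replacing $k$ with $uk$,
and put $\omega:=e^{2\pi i/L}$. For rational $n_\lambda$, the automorphism
$\omega\mapsto\omega^u$ of $\Q(\omega)$ maps $\nu(S)$ to $\nu(u\cdot S)$.
Orthogonality to $\ft_M$ is then equivalent to
\begin{equation}\label{eq:galois}
\sum_{S\in\mathcal{C}}\nu(u\cdot S)=0
\quad\text{for all classes $\mathcal{C}$ and all $u$}.
\end{equation}
As a linear system for the $n_\lambda$, Eq.~\eqref{eq:galois} is invariant
under the Galois group of $\Q(\omega)$. Its complex solution space therefore
has a rational basis. Thus $\bG_M$ is dense if and only if every \emph{complex}
solution $\nu$ vanishes for $k\neq0$.

The system decouples according to $g=L/L'$. Consider spins first. If $n=0$,
then $g\geq M$ and there are no equations. If $n\geq1$, we regard $\nu$ as a
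function of $j\in\Z_{L'}^\times$, see Eq.~\eqref{eq:fareydata}. As
$\Z_L^\times$ maps onto $\Z_{L'}^\times$, the solution space is invariant under
$\Z_{L'}^\times$ and is spanned by the characters that it contains. By
Lemma~\ref{lem:gap}(c), $\chi$ is a solution if and only if all sums in
Eq.~\eqref{eq:charsum} vanish.

For fermions with $n=0$, there is at most one equation for at least two
unknowns, so a nonzero solution exists. For $n\geq1$, the equations for the
values $\nu(T^kP)$ are those of the spin case. The separate equations for the
values $\nu(T^k)$ imply those of the spin case, because their classes are
finer. The criterion is therefore the same.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $L\geq5$. For spins and for fermions, $\bG_M$ is dense in $\bG$ if and only
if
\begin{equation}\label{eq:dense}
M>L\,\max_{p\mid L}\frac{\min(3,p-1)}{p},
\end{equation}
where $p$ runs over the prime factors of $L$. For prime $L$, the condition is
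$M\geq4$.
\end{theorem}

\begin{proof}
Suppose that Eq.~\eqref{eq:dense} fails, and let $L'=p$ attain the maximum.
Then $n<\min(3,p-1)$. If $n=0$, the criterion of Lemma~\ref{lem:dense} fails.
If $n=1$, then $p\geq3$, and a nonprincipal character sums to zero over
$(0,1)$. If $n=2$, then $p\geq5$, and there is a nonprincipal character with
$\chi(-1)=1$. Its sums over $(0,\frac12)$ and $(\frac12,1)$ are equal and add
up to zero, so both vanish.

Now assume Eq.~\eqref{eq:dense}. Let $L'>1$ divide $L$, and let $p$ be the
smallest prime factor of $L'$. Then
\begin{equation*}
\min(3,p-1)\,L'/p\leq n<L'.
\end{equation*}
If some Farey interval contains exactly one point $j/L'$ with $\gcd(j,L')=1$,
then Eq.~\eqref{eq:charsum} holds for all $\chi$. For $p\leq3$ we have
$n\geq L'/2$, and $(0,1/n)$ is such an interval.

Next let $p\geq5$ and let $L'$ be composite, so that $L'\geq p^2$. Put $j:=p-1$
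and $m:=\lfloor L'/j\rfloor$. Then $j$ is coprime to $L'$, and
$\frac{1}{m+1}<\frac{j}{L'}<\frac1m$. Both bounds are Farey fractions of order
$n$, as $m+1\leq3L'/p$. Their distance is less than $1/L'$, as
$m\geq L'/p\geq\sqrt{L'}$. Hence $j/L'$ is alone in its Farey interval.

Finally, let $L'=p\geq5$. The principal character satisfies
Eq.~\eqref{eq:charsum} trivially. Since $n\geq3$, it suffices to show for
nonprincipal $\chi$ that $F(x):=\sum_{0<j<xp}\chi(j)$ is nonzero for
$x=\frac12$ or $x=\frac13$. We use the classical evaluation of these sums
\cite{Berndt76}. Inserting the Fourier series of the indicator function of
$(0,x)$ gives
\begin{equation*}
F(x)=\frac{G(\chi)}{2\pi i}\sum_{m\neq0}\frac{\bar\chi(m)}{m}
\big(1-e^{-2\pi imx}\big),
\end{equation*}
where the Gauss sum $G(\chi)$ has modulus $\sqrt p$. Let $\chi_3$ be the
nonprincipal character modulo $3$, and write
$\mathcal{L}(\chi):=\sum_{m\geq1}\chi(m)/m$. Combining the terms $\pm m$ yields
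\begin{align*}
F(\tfrac12)&=\frac{G(\chi)}{\pi i}\,[2-\bar\chi(2)]\,\mathcal{L}(\bar\chi)
&&\text{if }\chi(-1)=-1,\\
F(\tfrac13)&=\frac{\sqrt3\,G(\chi)}{2\pi}\,\mathcal{L}(\bar\chi\chi_3)
&&\text{if }\chi(-1)=1.
\end{align*}
By Dirichlet's theorem, $\mathcal{L}$ is nonzero for every nonprincipal
character \cite{Davenport}. This completes the proof.
\end{proof}

\section{Conclusion\label{sec:conclusion}}

We have determined the finite-range system algebras of translation-invariant
rings for all $L\geq5$; see Table~\ref{tab:summary}. Locality restricts only
the relative phases between sectors. Traces against the symmetries, which
Refs.~\cite{KWC07,ZZKS14} used to prove impossibility results, give a complete
test for simulability. Whether the restrictions persist under approximation
depends on the arithmetic of $L$. An even ring needs a range above $L/2$ in
either sense, while a prime ring needs only range four if arbitrarily small
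errors are allowed.

Our results assume that all generators of the given range are available, and
they give no bound on the control time. Such bounds, and the extension to
lattices of higher dimension, remain open.

\begin{table}[t]
\caption{\label{tab:summary}Results for rings with $L\geq5$ sites, where
$\fs=\oplus_\lambda\su(\HH_\lambda)$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Case & Result & Details\\
\hline
spins, $M=2$ & $\fs\oplus\uu(1)$ & Cor.~\ref{cor:nn}\\
fermions, $M=2$ & $\fs\oplus\uu(1)^{\oplus3}$ & Cor.~\ref{cor:nn}\\
general $M$ & $\fs\oplus\uu(1)^{\oplus z_M}$ & Thm.~\ref{thm:algebra}\\
$\bG_M=\bG$ & iff Eq.~\eqref{eq:exact} holds & Thm.~\ref{thm:exact}\\
$\bG_M$ dense in $\bG$ & iff Eq.~\eqref{eq:dense} holds & Thm.~\ref{thm:dense}
\end{tabular}
\end{ruledtabular}
\end{table}

\appendix

\section{Proof of Lemma~\ref{lem:seedeven}\label{app:seed}}

Let $L\geq6$ be even. By Lemma~\ref{lem:blocks}, $\fg$ contains
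\begin{equation*}
A_{L-4}=\sum_{c,c'}\,(0^{L-4}0cc'0\to1^{L-4}0cc'0).
\end{equation*}
Define $Y_1:=(v_1\to u_1)$ and $Y_2:=(v_2\to u_2)$ with
\begin{align*}
v_1&:=0^{L-4}0100, & u_1&:=1^{L-4}1000,\\
v_2&:=0^{L-4}0101, & u_2&:=1^{L-4}0110.
\end{align*}
The four words have different particle numbers. They are primitive, except for
$u_2$ when $L=6$. The operator $Y_1$ acts in the odd-parity subspace, and $Y_2$
acts in the even-parity one.

An output word of $A_{L-4}$ contains $1010$ only for $cc'=10$, and it contains
$0101$ only for $cc'=01$. An input word contains $1100$ or $0011$ only for
$cc'=11$. Each of these occurrences is unique. We obtain
\begin{align}
Y:=[R_-^\dagger,A_{L-4}]&=Y_1-Y_2,\label{eq:Ya}\\
[R_+,A_{L-4}]&=T^{-2}Y_1-TY_2.\label{eq:Yb}
\end{align}

We separate the two parities by means of $Z:=[Y,Y^\dagger]$. For $L\geq8$, we
have $Z=Q_u-Q_v$, where $Q_u$ projects onto the span of the shifts of $u_1$ and
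$u_2$, and $Q_v$ is defined likewise. The component of $[R_0,Y]$ with
$\ad_Z$-eigenvalue two is
\begin{equation*}
Q_uR_0Q_uY-YQ_vR_0Q_v=-TY_1.
\end{equation*}
To see this equality, note that $R_0\ket{u_1}=0$ and $R_0\ket{v_1}=T\ket{v_1}$.
Moreover, a single hop changes the parity of the distance between the two zeros
of $u_2$, or between the two ones of $v_2$. As $L$ is even, it cannot produce a
shift of the same word. For $L=6$, we have $T^3\ket{u_2}=\ket{u_2}$ and hence
$Y_2Y_2^\dagger Y_2=2Y_2$. Then $[Z,Y]=2Y_1-4Y_2$, which gives $Y_1\in\fg$.

In both cases, $[R_0,T^mY_1]=-T^{m+1}Y_1$ shows that all $T^mY_1$ lie in $\fg$.
Equations~\eqref{eq:Ya} and \eqref{eq:Yb} now give $Y_2,TY_2\in\fg$. Since
\begin{equation*}
[[TY_2,Y_2^\dagger],T^mY_2]=2\,T^{m+1}Y_2Y_2^\dagger Y_2
\end{equation*}
is a nonzero multiple of $T^{m+1}Y_2$, all $T^mY_2$ lie in $\fg$ as well. Thus
$\fg$ contains $P_\lambda Y_1$ and $P_\lambda Y_2$, together with
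\begin{align*}
[R_-,P_\lambda Y_1]&=P_\lambda\,(v_1\to1^{L-4}0100),\\
[R_-,P_\lambda Y_2]&=-P_\lambda\,(0^{L-4}0110\to u_2).
\end{align*}
The two new words are primitive. For even parity, $P_\lambda\ket{u_2}\neq0$
holds under the assumption of the lemma. We apply Lemma~\ref{lem:grow} to the
two operators built from $Y_1$ for odd parity, and to the adjoints of the two
operators built from $Y_2$ for even parity. As $v_1$ and $0^{L-4}0110$ are
shifts of the initial words, the claim follows.\qed

\section{Proof of Lemma~\ref{lem:cyclicferm}\label{app:cyclic}}

All words of length $L$ in this appendix have the fixed parity. We call $x$
good if $\ket{x}\in V$, and we write $\equiv$ for equality modulo $V$. Besides
the components of $R$ and $C$, we use
\begin{equation*}
B:=[R,C]=\sum_jf_j^\dagger f_{j+2}^\dagger\in\fg.
\end{equation*}
Up to a sign, a term of $B$ replaces $\alpha0\mu0\beta$ by $\alpha1\mu1\beta$,
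which raises $D$ by $\alpha+2\mu+\beta$. Let $B_m\in\fg$ be the component that
raises $D$ by $m$. We abbreviate $f_i^\dagger f_j^\dagger\cdots\Omega$ by
$[ij\cdots]$, where each digit is a site index.

\subsection{Words Containing $000$}

We show by descending induction on $r\geq3$ that all words containing $0^r$ are
good. For $r=L$, only the vacuum $C^\dagger\ket{0^{L-2}11}$ can occur. For the
induction step, it suffices to consider $x=0^rz$, where $z$ begins and ends
with $1$. The cases $z=1$ and $z=11$ hold by assumption.

\emph{Case 1: $z=10z'$.} Apply $R^\dagger$ to the good word $0^{r+1}1z'$. One
term gives $x$, and all others keep the run $0^{r+1}$. Thus all words
containing $0^r10$ are good. The mirror argument with $R$ shows that all words
containing $010^r$ are good. From now on, $z$ begins and ends with $11$.

\emph{Case 2: $z=111z'$ and $z\neq1111$.} The word $y:=0^{r+1}10z'$ is good.
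The term of $B$ with $j=r+1$ maps $y$ to $\pm x$. It belongs to $B_m$ with
$m=2$ or $m=3$. Suppose that another term of $B_m$ fills one of the first $r+1$
sites of $y$. If $\mu=0$, then $\alpha=\beta=1$, which is impossible in a run
of at least four zeros. If $\mu=1$, then $y$ has an isolated one at the site
$L$. But $y$ ends with $0$ if $z'$ is empty, and with $11$ otherwise. Hence all
other terms are good, and so is $x$.

\emph{Case 3: $z=1111$.} We shift $x$ so that $\ket{x}=[1234]$. The vectors
$[34]$ and $[24]$ lie in $V$, and
\begin{equation}\label{eq:four}
C_2[34]=(\id+T^2)\ket{x},\quad B_3[24]=-(\id+T)\ket{x}.
\end{equation}
The two polynomials in $T$ are coprime, so $x$ is good. At this point, all
words containing $0^r111$ are good.

\emph{Case 4: $z$ begins with $110$, and $x_{r+3+n}=0$ for $n=1$ or $n=2$.}
Note that $z$ has at least five letters. Filling the sites $r+3$ and $r+3+n$ of
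$x$ gives a good word $y$ that begins with $0^r111$. Apply $C^\dagger$ to $y$
if $n=1$, and $B^\dagger$ if $n=2$. A term that empties the site $r+1$ or $r+2$
yields a word containing $0^{r+1}$ or $0^r10$. A term that empties none of the
sites $r+1,r+2,r+3$ keeps $0^r111$. The only other term gives $\pm x$.

\emph{Case 5: $z=11011z'$ with nonempty $z'$.} Apply $R_0$ to the good word
$0^r11101z'$. The hop from $r+3$ to $r+4$ gives $x$. The only other hop that
could destroy $0^r111$ goes from the site $L$ to the site $1$. It has the form
$1100\to1010$ and is not part of $R_0$. Hence $x$ is good.

\emph{Case 6: $z=11011$.} Here $L\geq8$, and we shift $x$ so that
$\ket{x}=[1245]$. The vectors $[1235]$, $[1345]$, $[36]$, and $[26]$ lie in $V$
by Case~1. From
\begin{equation*}
R_0[1235]=\ket{x}+[1236],\quad R_0^\dagger[1345]=\ket{x}+[0345]
\end{equation*}
we get $[1236]\equiv[0345]\equiv-\ket{x}$. It follows that
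\begin{align*}
C_2[36]&=[1236]+T^3[0345]\equiv-(\id+T^3)\ket{x},\\
B_2[26]&=-[1236]+T\ket{x}-T^2[0345]-\delta_{L,8}T^5\ket{x}\\
&\equiv(\id+T+T^2-\delta_{L,8}T^5)\ket{x}.
\end{align*}
For $L\neq8$, the two polynomials are coprime. For $L=8$, the only eigenvalue
of $T$ at which the first one vanishes is $-1$, and the second one equals $2$
there. Hence $x$ is good. This completes the induction step.

\subsection{The Remaining Words}

A word $x$ with at least three zeros contains $01^a01^b0$ for some $a,b\geq0$.
We use induction on $a+b$; the case $a+b=0$ has just been settled. Let
$b\geq1$. Moving the last of the three zeros one site to the left gives a good
word $y$. Each term of $R^\dagger$ moves one zero of $y$ to the right. One term
restores $x$. All other terms keep three zeros within the shorter window and
are good. Hence $x$ is good. If $b=0$ and $a\geq1$, we use the mirror argument.

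Among the words with two zeros, we first treat $001^{L-2}$. For $L=6$, it is
good by Eq.~\eqref{eq:four}, which is valid for this length too. For $L=5$, it
is the only term of $B_2\ket{00010}$. For $L\geq7$, it is the only term of
$B_3\ket{000101^{L-5}}$. The induction of the previous paragraph, applied to
$01^b0$, now gives all words with two zeros. Finally,
$C\ket{1^{L-4}0010}=\ket{1^{L-1}0}$ and $C\ket{001^{L-2}}=\ket{1^L}$ cover the
words with at most one zero.\qed

\section{Proof of Lemma~\ref{lem:indep} for Fermions\label{app:indep}}

\subsection{Part (a)}

For a square matrix $X$, let $\Gamma(X):=\oplus_m\wedge^mX$ be its second
quantization. It is multiplicative and satisfies $\tr\Gamma(X)=\det(\id+X)$.
The symmetry with parameters $(k,\theta)$ is $S=\Gamma(-U)$, where $U$ acts on
$\CC^L$ by $Ue_i=\theta e_{i+k}$.

The functional $\psi_S$ vanishes on operators that change the particle number.
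The exterior powers are pairwise inequivalent irreducible representations of
$\mathrm{GL}_M(\CC)$, so the operators $\Gamma(X)$ span the number-conserving
operators on $M$ modes. It thus suffices to compute
\begin{equation*}
\psi_S(\Gamma(X))=\det[\id-(X\oplus\id)U].
\end{equation*}
There are $\max(g-M,0)$ cycles of $U$ that avoid the window. Each contributes a
factor $1-\vartheta$, where $\vartheta:=\theta^{L/g}$. We remove these cycles
and write $U$ in block form, with index $1$ for the window and $2$ for the
remaining sites. Then $U_{22}$ is nilpotent, and the Schur complement gives the
determinant $\det(\id-X\sigma)$ with
\begin{equation*}
\sigma=U_{11}+\sum_{m\geq0}U_{12}U_{22}^mU_{21},\quad
\sigma e_i=\theta^{\tau_k(i)}e_{\pi_k(i)}.
\end{equation*}
Consequently, with $0^0:=1$,
\begin{equation}
\psi_S(h)=(1-\vartheta)^{\max(g-M,0)}\tr[\Gamma(-\sigma)h].
\end{equation}
For $g<M$, the matrix $\sigma=\sigma_{ab}^{\xi\eta}$ depends only on the type
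$(a,b,\xi,\eta)$. Its nonzero entries are $\xi$, $\xi\eta$, and $\eta$ in the
three cases of Eq.~\eqref{eq:return}. For $g\geq M$, we have
$\sigma=\vartheta\id$. Then $\psi_S$ is a multiple of the trace unless $g=M$
and $\vartheta=1$. This exception is the extra class, for which
$\psi_S(h)=\tr[\Gamma(-\id)h]$.

\subsection{Part (b)}

After multiplication by $\Gamma(-\id)$, a linear relation among the functionals
takes the form
\begin{equation}\label{eq:relation}
\sum c_{ab}(\xi,\eta)\,\Gamma(\sigma_{ab}^{\xi\eta})
+c_+\Gamma(\id)+c_-\Gamma(-\id)=0.
\end{equation}
Here $c_{ab}(\xi,\eta)=0$ for types that do not occur, and $c_+=0$ unless
$M\mid L$. For $\kappa\in\{1,\xi,\eta,\xi\eta\}$, put
$\langle\kappa\rangle_{ab}:=\sum_{\xi,\eta}\kappa\,c_{ab}(\xi,\eta)$.

Write $(a,b)=(ga',gb')$. As $a'$ and $b'$ are coprime, the equation
$sb'+ta'=L'$ allows at most two values of $(s,t)$ modulo two. Together with
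$(+,+)$, at most three sign pairs occur for each $(a,b)$. If three of the four
numbers $\langle\kappa\rangle_{ab}$ vanish, then $c_{ab}$ is a multiple of the
fourth function $\kappa$, and it has a zero. Hence $c_{ab}=0$ in this case. We
use induction on $M$.

For $M=2$, only $(a,b)=(1,1)$ occurs, and
$\Gamma(\sigma)=1\oplus\sigma\oplus\det\sigma$. Equation~\eqref{eq:relation}
gives $\langle\xi\rangle_{11}=\langle\eta\rangle_{11}=0$, $c_+=c_-$, and
\begin{equation*}
-\langle1\rangle_{11}=c_++c_-=\langle\xi\eta\rangle_{11}.
\end{equation*}
For odd $L$, we have $c_+=0$. For even $L$, all types have $\xi\eta=1$. In
either case all coefficients vanish.

Let $M\geq3$ and $m:=M-1$. A class with $a,b<m$ is also a class for the range
$m$, since Eq.~\eqref{eq:label} gives the same labels with this pair $(a,b)$
for both ranges. Restricting the relation to operators on $m$ sites and using
the induction hypothesis, we find $c_{ab}=0$ for $a,b<m$.

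We now take matrix elements of Eq.~\eqref{eq:relation}, writing $I\to J$ for
the element from the set $I$ of occupied sites to the set $J$. For $b<m$, the
elements $\{1,M\}\to\{M-b,M\}$ and $\{M\}\to\{M-b\}$ give
\begin{equation}\label{eq:two}
\langle\xi\eta\rangle_{mb}=\langle\eta\rangle_{mb}=0.
\end{equation}
The element $\{1\}\to\{M\}$ gives
\begin{equation}\label{eq:sumxi}
\sum_{b=1}^m\langle\xi\rangle_{mb}=0.
\end{equation}
Next consider $\{b,b+1\}\to\{1,m\}$ for $2\leq b\leq m$. A pair
$(\tilde a,\tilde b)$ sends the site $\tilde b+1$ to $1$, so only $\tilde b=b$
and $\tilde b=b-1$ can contribute. For $\tilde b=b$, the site $b$ goes to $m$
only if $\tilde a=m$, and the weight is $-\xi$. For $\tilde b=b-1$, the image
is $\{1,2\}$. If $M\geq4$, we therefore obtain $\langle\xi\rangle_{mb}=0$ for
$b\geq2$.

If $M=3$, we obtain $\langle\xi\rangle_{22}=\langle1\rangle_{21}$ instead. For
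odd $L$, the pair $(2,2)$ does not occur. For even $L$, the equation $s+2t=L$
forces $\xi=1$ for the pair $(2,1)$. Then
$\langle\xi\rangle_{22}=\langle\xi\rangle_{21}$, and both vanish by
Eq.~\eqref{eq:sumxi}. Thus $\langle\xi\rangle_{22}=0$ holds for either parity
of $L$.

Equation~\eqref{eq:sumxi} now shows that $\langle\xi\rangle_{mb}=0$ for all
$b$. With Eq.~\eqref{eq:two}, this gives $c_{mb}=0$ for $b<m$. Reflecting the
window exchanges $(a,\xi)$ with $(b,\eta)$. Hence $c_{am}=0$ for $a<m$, and
$\langle\eta\rangle_{mm}=0$. Only $c_{mm}$ and $c_\pm$ remain, and the pair
$(m,m)$ swaps the sites $1$ and $M$. The diagonal elements at $\{1\}$ and
$\{1,2\}$ give $c_+=c_-=0$. The vacuum element then gives
$\langle1\rangle_{mm}=0$, so that $c_{mm}=0$.\qed

\end{document}
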